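# Degenerations of polarized abelian surfaces of arbitrary type

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A level structure places an abelian surface with very ample polarization in the projective space $\mathbf PV$ of the Schrödinger representation. There it is invariant under an extension $G$ of the Heisenberg group by an involution. The degenerations of these surfaces were classified for type $(1,5)$ by Barth, Hulek and Moore [BHM], and for type $(1,7)$ by Melliez and Ranestad [MR] (see also Marini [Ma]). Both classifications rely on a special model of the moduli space: the $\mathbf P^3$ of sections of the Horrocks–Mumford bundle, and the Fano threefold $V_{22}$ of Manolache and Schreyer [MS].

We treat every type $(d_1,d_2)$ with $d=d_1d_2\ge5$, that is, every type whose general member is very ample. Let $X$ be the closure in the Hilbert scheme of the set of $G$-embedded abelian surfaces. For odd $d$, let $\mathbf P^-$ be the smaller eigenspace of the involution and put $\zeta_Y=Y\cap\mathbf P^-$.

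**Theorem.** *Let $d=d_1d_2\ge5$.*

(a) *The points of $X$ are exactly the subschemes $Y\subset\mathbf PV$ in the table below.*

(b) *$X$ is a smooth projective threefold. It is, scheme-theoretically, a connected component of the fixed scheme of $G$ in the Hilbert scheme.*

(c) *If $d$ is odd, $\zeta_Y$ has length six, and its components have the lengths shown.*

| description of $Y$ | type of $\zeta_Y$ ($d$ odd) |
|---|---|
| smooth and abelian | $(1,1,1,1,1,1)$ |
| translation scroll $(C,\rho)$ with $\rho^2\ne1$ | $(2,1,1,1,1)$ |
| tangent scroll $(C,1)$ | $(3,1,1,1)$ |
| doubled scroll $(C,\rho)$ with $\rho$ of order two | $(2,2,2)$ |
| union of $d$ quadrics | $(2,2,1,1)$ |
| union of $d$ doubled planes | $(4,2)$ |
| union of $2d$ planes | $(2,2,2)$ |
| cycle of $d/2$ quartics with $d/2$ embedded lines | does not occur |

The degenerate surfaces are defined in Section 3. For composite $d$ the curve $C$ may be disconnected. A row may be empty for a given type: doubled planes require $d_1=1$, and unions of $2d$ planes require $d\ge7$. For type $(1,7)$ this is the table of [MR].

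In Section 2 we parametrize the surfaces by theta series over finitely many compact sets of parameters. In Section 3 we find the limit at every parameter, and show that each limit has at most three invariant first order deformations.

For $d_1\ge3$ the limits were described, in any dimension, by Nakamura [Na]. In that range Mumford's degenerations [Mu] remain embedded. This fails for $d_1\le2$, which is the main difficulty here. For type $(1,d)$, Gross and Popescu [GP1] constructed degenerations to translation scrolls and to toric surfaces. Christophersen [Ch] showed that the Heisenberg invariant deformations of the unions of $2d$ planes form a smooth threefold germ. Cubic equations like (7) appear for $d=9$ in [GP2]. In §3.3 we borrow recurrences, and the idea that their solutions are polynomials, from the theory of Somos sequences [Ho, HS, PS].

### Notations

We work over $\mathbf C$. We put $\mathbf e(z)=\exp(2\pi iz)$, and $\binom m2=m(m-1)/2$ for all $m\in\mathbf Z$.

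The space $V$ has dimension $d$, and $\mathbf PV$ is its space of lines. The Heisenberg group $H\subset GL(V)$, taken with all scalars, acts irreducibly. The group $\Gamma=H/\mathbf C^*\simeq(\mathbf Z_{d_1}\times\mathbf Z_{d_2})^2$ is its own centralizer in $PGL(V)$. We put $G=\Gamma\rtimes\langle\iota\rangle$, where $\iota$ is the standard involution inverting $\Gamma$. Thus $G\setminus\Gamma$ consists of all projective transformations inverting $\Gamma$. For odd $d$ these are conjugate. We then lift $\iota$ to a linear involution of trace $1$, with eigenspaces $\mathbf P^\pm$.

$\mathrm{Hilb}$ is the Hilbert scheme of $\mathbf PV$ for the polynomial $dn^2$. The tangent space to $\mathrm{Hilb}^G$ at $Y$ is $H^0(N_Y)^G$, where $N_Y=\mathcal Hom(\mathcal I_Y,\mathcal O_Y)$. The kernel of $H^0(N_Y)\to H^0(T^1_Y)$ consists of the locally trivial deformations.

## 2 The compactified moduli space

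### 2.1 Embedded abelian surfaces

An abelian surface $A\subset\mathbf PV$ is *$G$-embedded* if it is embedded by a complete linear system $|L|$ and $\Gamma$ acts as the group $K(L)$ of translations preserving $L$. An involution $x\mapsto c-x$ preserving $L$ inverts $\Gamma$, so $A$ is $G$-invariant.

These surfaces form an open subset of $\mathrm{Hilb}^G$. By [GP1, Prop. 1.3.1], they correspond bijectively to the very ample locus in the moduli space with canonical level structure, which is an irreducible threefold [LB, §8.3]. So $X$ is an irreducible projective threefold.

We use Reider's theorem [Re] in the following form: *an ample line bundle $L$ on an abelian surface with $h^0(L)\ge5$ is very ample unless $L\cdot F\le2$ for some elliptic curve $F$.*

**Lemma 2.1.** *Let $Z\subset\mathbf PV$ be smooth and $G$-invariant, with $H^0(\mathcal O_Z(1))=V^*$ and $H^1(\mathcal O_Z)^G=0$. Then $H^0(N_Z)^G$ embeds in the kernel of the map $H^1(T_Z)^G\to H^2(\mathcal O_Z)$ given by $c_1(\mathcal O_Z(1))$. In particular $h^0(N_A)^G\le3$ for a $G$-embedded abelian surface.*

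*Proof.* Use the Atiyah and Euler sequences
$$0\to\mathcal O_Z\to\mathcal E\to T_Z\to0,\qquad 0\to\mathcal E\to V\otimes\mathcal O_Z(1)\to N_Z\to0.\tag1$$
The only invariants in $V\otimes V^*$ are the scalars, and they come from $\mathcal E$. Hence $H^0(N_Z)^G\subset H^1(\mathcal E)^G$. $\square$

### 2.2 Theta series

**Definition 2.2.** A *frame* is a family of vectors $v_{m,n}=\chi(m,n)g^mh^nv$, for $(m,n)\in\mathbf Z^2$, where:

- the stabilizer $B\subset\Gamma$ of the point $[v]$ has order $d$;
- $g,h\in H$ are unitary and generate $\Gamma/B$;
- $\chi$ is $\mathbf e$ of a real polynomial of degree at most two.

The frame is *plain* if $\chi=1$.

We write $k\mapsto\bar k$ for the surjection $\mathbf Z^2\to\Gamma/B$, and $K$ for its kernel. The point $[v_k]$ depends only on $\bar k$, and the $d$ points so obtained are independent. The commutator identifies $\Gamma/B$ with the dual of $B$, and $v_k$ has weight $\bar k$. Affine automorphisms of $\mathbf Z^2$ take frames to frames.

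For $q=(q_1,q_2,q_3)$ and $u,w\in\mathbf C^*$ put
$$\Theta_q(u,w)=\sum_{m,n}q_1^{\binom m2}q_2^{\binom n2}q_3^{\binom{n-m}2}u^mw^n\,v_{m,n}.\tag2$$
The series converges locally uniformly on the open set $\mathcal U$ of those $q$ for which there are $r_i>|q_i|$ such that $m^2\log r_1+n^2\log r_2+(n-m)^2\log r_3$ is negative definite. This set contains the points with $q_1=0$ and $|q_2q_3|<1$. It also contains
$$\mathcal D=\{q:\ |q_i|\le1,\ \ |q_iq_j|<1\text{ for }i\ne j\}.$$

The exponent of $q_i$ is constant in the direction $a_i$, where
$$a_1=(0,1),\qquad a_2=(1,0),\qquad a_3=(-1,-1).$$
A change of basis permuting the $a_i$ permutes the $q_i$. The factor $\chi$ can be absorbed by multiplying $q_i,u,w$ by constants of modulus one. We make both changes freely. For a plain frame and $q_3\ne0$,
$$\Theta_q=\sum_m(q_1q_3)^{\binom m2}(q_3u)^m\,g^m\vartheta(wq_3^{-m}),\qquad\vartheta(w)=\sum_n(q_2q_3)^{\binom n2}w^nh^nv.\tag3$$

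**Lemma 2.3.**

(i) *For $q\in\mathcal U\cap(\mathbf C^*)^3$, the series $\Theta_q$ induces the map given by an ample complete linear system $|L|$ on an abelian surface, with $K(L)=\Gamma$. For very general $q$ its image is a $G$-embedded surface $A_q$.*

(ii) *Fix a lattice $\Lambda$ with an alternating form of type $(d_1,d_2)$, a level structure $\Lambda^\vee/\Lambda\simeq\Gamma$, and a basis of a primitive isotropic sublattice $\Lambda_0$ of rank two. There is a frame such that every polarized surface $\mathbf C^2/\Lambda$ with this marking is mapped to $\mathbf PV$ by some $\Theta_q$ on $\mathbf C^2/\Lambda_0=(\mathbf C^*)^2$. The parameter $q$ depends holomorphically on the surface.*

(iii) *Every point of $X$ is a limit of surfaces $A_q$, for a fixed frame and a sequence $q\to q^0\in\mathcal D$.*

*Proof.* (ii) Take coordinates with $\Lambda_0=\mathbf Z^2$, and complete its basis to a symplectic basis of $\Lambda\otimes\mathbf R$. The new vectors are the columns of a matrix $\Omega$ in Siegel space. Each $\lambda\in\Lambda^\vee$ equals $\Omega a+b$, with $a\in\mathbf Z^2$ and $b\in\mathbf R^2$ independent of $\Omega$, and every $a$ occurs.

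Classical theta functions lift the map to a $\mathbf Z^2$-periodic function $\Theta:\mathbf C^2\to V$ satisfying
$$\Theta(z+\lambda)=\mathbf e(-a\cdot z)\,\gamma_\lambda\Theta(z),\tag4$$
where $\gamma_\lambda\in H$ lies over $\lambda$. Write $\Theta=\sum_k\mathbf e(\frac12{}^tk\Omega k+k\cdot z)v_k$. Then (4) says that
$$\gamma_\lambda v_{k+a}=\text{const}\cdot\mathbf e(k\cdot b)\,v_k.\tag5$$

The $\lambda$ with $a=0$ give a subgroup $B\subset\Gamma$ fixing $[v_0]$. It is dual to $\mathbf Z^2/a(\Lambda)=\Gamma/B$, so it has order $d$. By (5) for $a=(1,0)$ and $a=(0,1)$, the $v_k$ form a frame after a translation of $z$. This frame depends only on the marking and on the fixed point $[v_0]$ of $B$, which we normalize by an element of $\Gamma$. Finally write
$${}^tk\Omega k=\omega_1m^2+\omega_2n^2+\omega_3(n-m)^2$$
and put $q_i=\mathbf e(\omega_i)$.

(i) Conversely, given a frame, $\gamma\in H$ and $a\in\mathbf Z^2$ with $\gamma\equiv-\bar a\bmod B$, relation (5) holds for a suitable real $b$. Hence (4) holds. The $\lambda$ belonging to scalar $\gamma$ form a lattice $\Lambda$ with $a(\Lambda)=K$, which has index $d$. So the $d$ independent coordinates of $\Theta$ form a basis of sections of an ample bundle $L$ on $\mathbf C^2/\Lambda$. The group $\Gamma$ acts by translations, and it equals $K(L)$ because both have order $d^2$. A very general such surface contains no elliptic curve, so Reider's theorem applies.

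(iii) Take a convergent sequence of $G$-embedded surfaces. Choose a unimodular lattice $\Lambda'$ between $\Lambda$ and $\Lambda^\vee$. The symplectic automorphisms of $\Lambda$ preserving the level structure have finite index in $Sp(\Lambda')$. So, along a subsequence, we can choose markings for which the period matrices in a fixed symplectic basis of $\Lambda'$ lie in Siegel's fundamental domain.

Let $\Lambda_0$ be the part of $\Lambda$ in the span of the first two basis vectors. Then $\operatorname{Im}{}^tk\Omega k\ge c$ for all nonzero $k\in\mathbf Z^2$, with $c>0$ uniform. By the reduction theory of binary forms, a change of basis of $\mathbf Z^2$ makes all $\operatorname{Im}\omega_i\ge0$. Then $|q_i|\le1$ and $|q_iq_j|\le e^{-2\pi c}$. Up to rescaling $g,h,v$ there are finitely many plain frames, so we conclude by passing to a subsequence. $\square$

### 2.3 Recognizing a limit

Suppose $A_q\to Y$ in $\mathrm{Hilb}$. Moving each term slightly, we may assume that every $q$ in the sequence is very general. The scheme $Y$ is $G$-invariant. In large degree, every form vanishing on $Y$ is a limit of forms vanishing on $A_q$. In particular $Y$ contains all limits of points and of length two subschemes of the $A_q$.

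If $Y$ contains a subscheme $Z$ with Hilbert polynomial $dn^2$, then $Y=Z$. Since $\mathrm{Hilb}$ is compact, to prove $A_q\to Z$ it suffices to show that every limit $Y$ contains $Z$.

## 3 Degenerate abelian surfaces

### 3.1 Scrolls

**Definition 3.1.** An *elliptic cycle* is a pair $(C,\rho)$ as follows. The curve $C\subset\mathbf PV$ is a $\Gamma$-invariant union of $f$ elliptic normal curves of degree $e=d/f\ge3$ with independent spans, and the stabilizer of each component acts on it by translations. The automorphism $\rho$ of $C$ commutes with $\Gamma$ and is transitive on the components.

Take a plain frame in which $\bar a_1$ has order $e\ge3$, and suppose $0<|q_2q_3|<1$. The series $\vartheta$ in (3) parametrizes an elliptic normal curve $E$ of degree $e$, and
$$C=\bigcup_mg^mE,\qquad\rho\big(g^m\vartheta(w)\big)=g^{m+1}\vartheta(w/q_3)\tag6$$
is an elliptic cycle.

Every elliptic cycle arises in this way. Indeed, since $V$ is irreducible, $\Gamma$ permutes the components transitively, and the stabilizer of a component $E$ acts through all of $E[e]$. The one-dimensional case of the computation in Lemma 2.3 parametrizes $E$ by a series $\vartheta$. Here $[v]$ is fixed by the preimage of a cyclic subgroup of order $e$ of $E[e]$, and this preimage has order $d$. Choose $g$ with $gE=\rho E$. Then $g^{-1}\rho$ commutes with $E[e]$, so it is a translation.

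For $x,y\in C$, the divisor $x+\rho x+y+\rho y$ has degree $4<d$ if $f=1$. If $f>1$, it has degree at most two on each component. Therefore:

$(*)$ *The divisor $x+\rho x+y+\rho y$ spans a $\mathbf P^3$.*

For $\rho\ne1$, let $\tilde S\to C$ be the bundle of the lines $\overline{x\,\rho x}$. By $(*)$ it is immersed in $\mathbf PV$. We define $Y(C,\rho)$ in three cases.

*Case $\rho^2\ne1$.* The *translation scroll* is the image of $\tilde S$. By $(*)$, only the two distinguished sections are identified, and they give normal crossings along $C$. The Hilbert polynomial is $dn(n+1)-dn=dn^2$.

*Case $\rho=1$.* The *tangent scroll* is the union of the tangent lines of $C$. By $(*)$ these are disjoint, and the scroll is smooth off $C$. If $c(z)$ is an affine parametrization of $C$, then
$$c(z-\lambda)+\lambda c'(z-\lambda)=c-\tfrac12\lambda^2c''+\tfrac13\lambda^3c'''+\cdots.$$
Since $c',c'',c'''$ are independent, the local ring along $C$ is $\mathbf C\{z,\lambda^2,\lambda^3\}$. The normal bundle $\mathcal N$ of $C$ in the normalization has degree zero. The Hilbert polynomial is again $dn(n+1)-dn=dn^2$.

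*Case $\rho$ of order two.* By $(*)$, $S=\tilde S/\rho$ is embedded as a smooth scroll of degree $d$, with projection $\pi:S\to E'=C/\rho$. The second fundamental form maps $T_{S/E'}\otimes\pi^*T_{E'}=\omega_S^{-1}$ to $N_S$. By $(*)$ the image is a subbundle: along a ruling, it is the normal direction to $S$ inside the span of $2x+2\rho x$. The *doubled scroll* is the double structure on $S$ defined by this subbundle. Its Hilbert polynomial is $\chi(\mathcal O_S(n))+\chi(\omega_S(n))=dn^2$.

**Proposition 3.2.** *Let $q\to q^0\in\mathcal U$, where $q_2^0q_3^0\ne0$ and $\bar a_1$ has order at least $3$. Let $(C,\rho)$ be the cycle (6) at $q^0$. If $q_1^0=0$ or $\rho^2=1$, then $A_q\to Y(C,\rho)$.*

*Proof.* If $q_1^0=0$, only the terms $m=0,1$ of (3) survive, and they parametrize the lines $\overline{x\,\rho x}$. This settles the case $\rho^2\ne1$.

Let $\rho$ have order $k\le2$. Write $w=\mathbf e(z)$, $q_2q_3=\mathbf e(\tau)$ and $q_3=\mathbf e(-s)$, and regard $\vartheta$ as a function of $z$. The element $g^k$ acts on $E$ as translation by a torsion point. So near $\tau^0$ there are holomorphic functions $s(\tau)$, $b(\tau)$ with $s(\tau^0)=s^0$, and a constant $a$, such that
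$$g^k\vartheta(z+ks(\tau))=\mathbf e(kaz+b)\,\vartheta(z).$$
For a suitable holomorphic $b'(\tau)$, the operator $T\psi(z)=\mathbf e(-az-b')\,g\psi(z+s(\tau))$ then satisfies $T^k\vartheta=\vartheta$. Put $\psi_m=T^m\vartheta$ and $t=s-s(\tau)$. After rescaling $u$, formula (3) becomes
$$\Theta(u,z,t)=\sum_mR^{\binom m2}u^m\psi_m(z+mt),\qquad R=q_1q_3\,\mathbf e(as(\tau)+2at).$$
Here $\psi_{m+k}=\psi_m$, and $t$ tends to $0$ through nonzero values. The limit of $R$ has modulus less than one, because the series converges at $q^0$.

If $k=1$, put $\sigma(u)=\sum R^{\binom m2}u^m$. By the triple product formula it has a simple zero at $u=-1$, also when $R=0$. Hence $\Theta(-1+\lambda t,z,t)/t$ tends to $\sigma'(-1)(\lambda\psi_0-\psi_0')$. So the limit contains every tangent line.

If $k=2$, replacing $m$ by $-m$ gives $\Theta(u,z,-t)=\Theta(R/u,z,t)$. So both points $\Theta(u,z,\pm t)$ lie on $A_q$. Let $\sigma_0,\sigma_1$ be the even and odd parts of $\sigma$. The limit contains the point $\sigma_0\psi_0+\sigma_1\psi_1$ of $S$, together with the tangent vector $u\sigma_0'\psi_0'+u\sigma_1'\psi_1'$. As $\sigma_1/\sigma_0$ is not constant, this is generically the normal direction defining the doubled scroll. That scheme has no embedded components, so the limit contains it. $\square$

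**Corollary 3.3.** *If $q\to q^0\in\mathcal U\cap(\mathbf C^*)^3$, then $A_q$ tends to a smooth abelian surface, a tangent scroll or a doubled scroll.*

*Proof.* If $L$ is very ample at $q^0$, this is clear. Otherwise there is an elliptic curve $F$ with $L\cdot F=k\le2$. Apply Lemma 2.3(ii), taking a primitive period of $F$ as the first basis vector of $\Lambda_0$. A second generator of the periods of $F$ then lies in $\mathbf C\times0$ and has $a=(\pm k,*)$.

Comparing the powers of $u$ in (4) at the limit parameter, we find that $g^k\vartheta(wq_3^{-k})$ is proportional to $\vartheta(w)$. So $f$ divides $k$, which gives $e=d/f\ge3$, and $\rho^k=1$. Now apply Proposition 3.2. $\square$

**Proposition 3.4.** *For $Y=Y(C,\rho)$ we have $h^0(N_Y)^G\le3$.*

*Proof.* By Proposition 3.2, $Y$ is $G$-invariant. An involution of an elliptic curve which inverts a translation of order at least $3$ acts by $-1$ on $H^1(\mathcal O)$. So Lemma 2.1 applies to $C$ in the first two cases, giving $h^0(N_C)^G\le1$, and to $S$ in the third.

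*Case $\rho^2\ne1$.* The sheaf $T^1_Y$ is the product of the normal bundles of the two sections of $\tilde S$. It has degree zero on each component of $C$, so it contributes at most one invariant parameter. A locally trivial deformation carries along $C$, the normalization and its rulings. It is therefore determined by a deformation of $C$ and one of $\rho$. When $C$ is fixed, the latter is an invariant vector field on $C$. The total is at most $1+1+1$.

*Case $\rho=1$.* The sheaf $T_Y^1$ is filtered by $\mathcal N^4$ and $\mathcal N^6$, so $h^0(T^1_Y)\le2$. In a locally trivial deformation the normalization remains ramified along the deformed curve $C$, so the rulings remain tangent to it. Such a deformation is determined by that of $C$.

*Case $\rho$ of order two.* Here $T^1_Y=\omega_S^{-2}$. Put $\eta=\mathcal O_C(1)\otimes\rho^*\mathcal O_C(-1)$. A nonzero $\Gamma$-invariant section of $\eta^{\pm1}$ would vanish nowhere. It would make $\rho$ act linearly on $H^0(\mathcal O_C(1))=V^*$, commuting with $H$, and so force $\rho=1$. By duality, $\eta^{\pm1}$ has no $\Gamma$-invariant cohomology at all.

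Now $\tilde S\to S$ is an étale double cover and $\omega_{\tilde S}^{-1}\simeq T_{\tilde S/C}$. The direct image of $T_{\tilde S/C}^{\,j}$ on $C$ is $\bigoplus_{|i|\le j}\eta^i$, and the covering involution exchanges $\eta^i$ and $\eta^{-i}$. Taking $j=2$ gives $h^0(\omega_S^{-2})^\Gamma\le2$. For $j=1$, the involution acts by $-1$ on the summand $\mathcal O_C$. Hence $h^1(T_S)^\Gamma\le1$, and so $h^0(N_S)^G\le1$.

A locally trivial deformation of $Y$ which fixes $S$ only moves the subbundle $\omega_S^{-1}\subset N_S$. It is therefore a section of $(N_S\otimes\omega_S)/\mathcal O_S$. Since $H^1(\mathcal O_S)^G=0$, it remains to show $h^0(N_S\otimes\omega_S)\le1$. By (1) and $H^0(\omega_S(1))=0$, this space embeds in $H^1(\mathcal E\otimes\omega_S)=H^1(\mathcal E^*)^*$. By hard Lefschetz, $H^1(\mathcal E^*)=H^1(\Omega^1_S)/\mathbf Cc_1(\mathcal O(1))$, which has dimension one. $\square$

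### 3.2 Unions of quadrics and of planes

Fix a frame. In the projective space of finitely supported vectors $(x_k)_{k\in\mathbf Z^2}$, consider the following two surfaces $\tilde Y$.

- The union of the quadrics $x_{k+a_1}x_{k+a_2}=t\,x_kx_{k+a_1+a_2}$, for a fixed $t\ne0$, each in the $\mathbf P^3$ of its four coordinates. Here we assume that the four classes $\pm\bar a_1,\pm\bar a_2$ are distinct.
- The union of the coordinate planes of the lattice triangles with sides $\pm a_1,\pm a_2,\pm a_3$. Here we assume that the six classes $\pm\bar a_i$ are distinct.

The image $Y$ of $\tilde Y$ under $x\mapsto\sum x_kv_k$ is a *union of $d$ quadrics*, respectively a *union of $2d$ planes*. By (5), $Y$ is $\Gamma$-invariant, and $K$ acts on $\tilde Y$ compatibly with this map.

We claim that $\tilde Y/K\to Y$ is an isomorphism. The vertices of each cell are distinct modulo $K$. The vertex set modulo $K$ determines the cell modulo $K$. For edges and triangles this is immediate. A translation of order two preserving the vertex set of a square would force $2\bar a_1=0$ or $2\bar a_2=0$, so it holds for squares too. Hence the map is injective.

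At a vertex, and along an edge between triangles, the tangent space involves only basis vectors of distinct weights. Along an edge between squares, the two normal directions are supported on the two opposite edges, whose vertex sets modulo $K$ differ. So the map is unramified, and the claim follows. Counting the points of $\frac1n\mathbf Z^2/K$ gives the Hilbert polynomial $dn^2$.

**Proposition 3.5.** *Let $q\to(0,0,t)$, and assume the above condition on the $\bar a_i$. Then $A_q$ tends to the union of quadrics if $t\ne0$, and to the union of planes if $t=0$. In both cases $h^0(N_Y)^G\le3$.*

*Proof.* The limit of (2) is $v_{0,0}+tu\,v_{1,0}+w\,v_{0,1}+uw\,v_{1,1}$, which parametrizes one component. We obtain the others by applying $\Gamma$ and by reindexing $k\mapsto-k$.

Pull an invariant first order deformation back to $\tilde Y$. If $x_ix_j=0$ on $\tilde Y$, then local lifts satisfy $\tilde x_i\tilde x_j=\varepsilon\,[x_i,x_j]$. The bracket is a well defined section of $\mathcal O(2)$ on the scheme $x_i=x_j=0$, and it has the same $B$-weight as $x_ix_j$.

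Along the open edge $\{0,a\}$ the surface has normal crossings $x_bx_{a-b}=0$, where $b$ and $a-b$ are vertices of the two adjacent cells. On this edge, $[x_b,x_{a-b}]$ is a binary quadratic form of weight $\bar a$, hence a multiple of $x_0x_a$. This gives one parameter for each direction of edges: two for quadrics and three for planes.

If these parameters vanish, the deformation is locally trivial outside the vertices. It then induces on each component $Z$ a section of $N_Z$, which extends over the vertices and is $B$-invariant. By weights, $H^0(N_Z)^B$ is zero for a plane. For a quadric it is one-dimensional, corresponding to the variation of $t$. As $Y$ is reduced, these sections determine the deformation. $\square$

### 3.3 Unions of doubled planes

Take a frame with $\bar a_1=0$. We may assume that $v_{m,n}=v_m$ is independent of $n$ and that $v_{m+d}=v_m$. Then $v_m$ has weight $m\in\mathbf Z_d$, and $v_m\mapsto v_{-m}$ belongs to $G$. In coordinates $(x_m)_{m\in\mathbf Z}$, define $\tilde Y_t$ by
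$$x_ix_j=0\quad(|i-j|\ge4),\qquad x_{m-2}x_{m+1}^2+x_{m-1}^2x_{m+2}=t\,x_{m-1}x_mx_{m+1}.\tag7$$
In the chart $x_0=1$ these equations give $x_j=0$ for $|j|\ge4$, and $x_{\pm3}=x_{\pm2}(tx_{\pm1}-x_{\mp1}x_{\pm2})$. The remaining equations all follow from
$$F_1=x_2x_{-2}=0,\qquad F_2=x_{-2}x_1^2+x_{-1}^2x_2-tx_1x_{-1}=0.$$
So the $\tilde Y_t/d\mathbf Z$ form a flat family of local complete intersections. For $t\ne0$ the fibre is a union of $d$ quadrics $x_mx_{m+3}=tx_{m+1}x_{m+2}$, glued as in §3.2. Hence $\chi(\mathcal O(n))=dn^2$ for all $t$.

The surface $\tilde Y_0$ consists of the plane $\Pi$ with coordinates $x_{-1},x_0,x_1$, doubled in the direction $x_1^2v_2-x_{-1}^2v_{-2}$, and of its shifts. As $d\ge5$, the map $x\mapsto\sum x_mv_m$ is injective on $\tilde Y_0/d\mathbf Z$. Each Zariski tangent space involves at most five consecutive coordinates, so the map is an embedding. Its image $Y_*$ is a *union of $d$ doubled planes*.

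**Proposition 3.6.** *Suppose that $(q_2,q_3)$ converges to a point with $|q_2q_3|<1$, and that $q_1^2q_2$ and $q_1^2q_3$ tend to $0$. Then $A_q\to Y_*$.*

We do not assume that $q_1$ is bounded.

*Proof.* Put $p=q_2q_3=\mathbf e(\tau)$ and $q_3=\mathbf e(s)$. Let
$$\theta(x)=\prod_{k\ge0}(1-p^kx)(1-p^{k+1}/x),\qquad\vartheta_1(z)=\mathbf e(-z/2)\,\theta(\mathbf e(z)).$$
Up to a constant, $\vartheta_1$ is the odd Jacobi theta function. By (3), the cone over $A_q$ consists of the vectors $\sum x_mv_m$ with
$$x_m=c\,u^m(q_1q_3)^{m^2/2}\vartheta_1(z+ms).$$

*Step 1: recurrences.* Put $W_n=(q_1q_3)^{(n^2-1)/2}\vartheta_1(ns)/\vartheta_1(s)$. The Weierstrass three-term identity gives (cf. [Ho, PS])
$$\begin{aligned}x_{m+n}x_{m-n}&=W_n^2\,x_{m+1}x_{m-1}-W_{n+1}W_{n-1}\,x_m^2,\\ W_2\,x_{m+n+1}x_{m-n}&=W_nW_{n+1}\,x_{m+2}x_{m-1}-W_{n-1}W_{n+2}\,x_{m+1}x_m.\end{aligned}\tag8$$
The $W_m$ themselves satisfy these relations. In particular
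$$W_{2n+1}=W_{n+2}W_n^3-W_{n-1}W_{n+1}^3,\qquad W_2W_{2n}=W_n(W_{n+2}W_{n-1}^2-W_{n-2}W_{n+1}^2).\tag9$$

Let $\kappa^2=q_1q_3\,\vartheta_1(s)^2/\vartheta_1'(0)^2$, and let $\wp$ belong to $\mathbf Z+\mathbf Z\tau$. Put
$$\alpha=W_2^2=\kappa^6\wp'(s)^2,\qquad\beta=-W_3,\qquad\gamma=W_4/W_2,\qquad J=\kappa^4\wp''(s).$$
We have
$$x_{m-1}x_{m+1}/x_m^2=\kappa^2\big(\wp(s)-\wp(z+ms)\big).\tag{10}$$
Applying $\partial_s^2\log$ to the underlying identity for $\vartheta_1(z+s)\vartheta_1(z-s)$ gives
$$2\wp(s)-\wp(z+s)-\wp(z-s)=\frac{\wp''(s)}{\wp(s)-\wp(z)}-\frac{\wp'(s)^2}{(\wp(s)-\wp(z))^2}.$$
By (10), this reads
$$x_{m-2}x_{m+1}^2+x_{m-1}^2x_{m+2}+\alpha x_m^3=J\,x_{m-1}x_mx_{m+1}.\tag{11}$$

*Step 2: $\alpha,\beta,\gamma,J$ tend to zero.* The product formula shows that $\alpha,\beta,\gamma$ are respectively
$$q_1^3(q_2-q_3)^2,\qquad q_1^4(q_2-q_3^2)(q_3-q_2^2),\qquad q_1^6(q_2+q_3)(q_2-q_3^3)(q_3-q_2^3),$$
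multiplied by functions of $(q_2,q_3)$ holomorphic on $|p|<1$. The Fourier expansion of $\wp$ gives
$$J=\frac{q_1^2\,\theta(q_3)^4}{\prod_{k\ge1}(1-p^k)^8}\sum_{k\ge0}\big(r(p^kq_2)+r(p^kq_3)\big),\qquad r(x)=\frac{x(1+4x+x^2)}{(1-x)^4}.$$
The factor $\theta(q_3)^4$ cancels all poles, so $J/q_1^2$ is holomorphic on $|p|<1$ and vanishes at the origin. With $\delta=|q_1|^2\max(|q_2|,|q_3|)$, the four quantities are $O(\delta^{3/2})$, $O(\delta^2)$, $O(\delta^3)$ and $O(\delta)$.

*Step 3: a uniform parametrization.* Normalize $x_0=1$. Give $x_{\pm1},x_{\pm2},J,\alpha,\beta,\gamma$ the weights $1,4,4,6,8,12$. By (9), $W_n$ for odd $n$ and $W_n/W_2$ for even $n$ are homogeneous polynomials in $\alpha,\beta,\gamma$. Equation (11) gives
$$x_3=Jx_1x_2-x_{-1}x_2^2-\alpha x_1^3.$$
The relations (8) with $n=m\ge2$ express $x_{2m}$ and $x_{2m+1}$ through earlier terms, and negative indices are symmetric. So $x_m=P_m$ for universal polynomials $P_m$ of weight $m^2$ in the eight variables. For $|m|\ge4$, $P_m$ lies in the ideal $(\alpha,\beta,\gamma)$.

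Each recursion step, including those for the $W_n$, is a signed sum of at most three products of at least two factors of positive weight. By induction, $|P_m|\le1/3$ for $m\ne0$ whenever all variables have modulus at most $1/3$. By homogeneity, $\Psi=\sum P_mv_m$ is therefore holomorphic on the open polydisc of radius $1/3$. At $\alpha=\beta=\gamma=J=0$ it equals
$$\sum_{|m|\le2}x_mv_m-x_{-1}x_2^2\,v_3-x_1x_{-2}^2\,v_{-3}.$$

*Step 4: the limit.* Fix very general $x_1,x_{-1}$ of modulus less than $1/3$. For each $q$, equation (10) with $m=0$ has two solutions $\pm z$. They give two vectors on the cone over $A_q$, with the same $x_0,x_{\pm1}$. Their values of $x_2$ differ, because $\wp(z+s)\ne\wp(z-s)$.

By (8) and (11), the sum and the product of $x_{-1}^2x_2$ and $x_1^2x_{-2}$ tend to zero. Hence $x_{\pm2}\to0$. By (11), the difference of the two values of $(x_2,x_{-2})$ is proportional to $(x_1^2,-x_{-1}^2)$. Applying $\Psi$, we see that the limit contains the point $x_{-1}v_{-1}+v_0+x_1v_1$ with the tangent vector $x_1^2v_2-x_{-1}^2v_{-2}$. The limit is $\Gamma$-invariant and $Y_*$ has no embedded components, so the limit contains $Y_*$. $\square$

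**Proposition 3.7.** *We have $h^0(N_{Y_*})^G\le3$.*

*Proof.* We use the brackets of §3.2. On $\Pi$, the bracket $[x_2,x_{-2}]$ is a quadratic form of weight $0$, hence a combination of $x_0^2$ and $x_1x_{-1}$. Where $x_1x_{-1}\ne0$, it represents the class of the deformation in $T^1$. This gives two parameters. Suppose they vanish.

Along the open edge $\{0,1\}$ the surface is the hypersurface $y^2=0$, where $y=x_{-1}x_2$. In the deformation we have $(\tilde x_{-1}\tilde x_2)^2=\varepsilon\,\Xi$. By our assumption $\Xi$ vanishes on both planes, so $\Xi=y\xi$. The restriction of $\xi$ to the open edge is a well defined section of $\mathcal O(2)$ of weight $1$.

This section is regular at the vertex $0$. Indeed $y^2=x_2F_2-x_1^2F_1$, so near that vertex $\Xi$ is a power series in $x_{\pm1},x_{\pm2}$. The restriction of $\xi$ is the coefficient of $x_{-1}x_2$ after substituting $x_{-2}=-x_{-1}^2x_2/x_1^2$, and this substitution does not affect that coefficient. By symmetry, the section is also regular at the vertex $1$. It is therefore a multiple of $x_0x_1$, which gives a third parameter.

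If this vanishes too, the deformation is locally trivial outside the vertices. There it induces deformations of $\Pi$ and of the double structure on $\Pi$. The first is trivial, since $H^0(N_\Pi)^B=0$. The second is then a section of $\mathcal Hom(\mathcal O(-1),N_\Pi/\mathcal O(-1))$, where $\mathcal O(-1)$ is generated by $x_1^2v_2-x_{-1}^2v_{-2}$. Outside the vertices,
$$N_\Pi/\mathcal O(-1)=\mathcal O(3)\oplus\bigoplus_{k\not\equiv0,\pm1,\pm2}\mathcal O(1)\,v_k,$$
where $Av_2+A'v_{-2}$ maps to $x_{-1}^2A+x_1^2A'$ in the first summand.

The section therefore consists of a quartic of weight $0$ and of quadrics of weights $k\not\equiv0,\pm1,\pm2$. There are no such quadrics. As $d\ge5$, the quartic is a polynomial in $x_0$ and $x_1x_{-1}$, so it is symmetric under $x_1\leftrightarrow x_{-1}$. But the involution $v_m\mapsto v_{-m}$ changes the sign of the generator of $\mathcal O(-1)$, so invariance makes the quartic antisymmetric. Hence it is zero. The deformation is then generically trivial, and so trivial. $\square$

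### 3.4 Cycles of quartics

Take a plain frame in which $\bar a_1$ has order two, with $h^2v=v$, and put $f=d/2\ge3$. For $x\in\mathbf C^2$ let $j_m(x)=x_0v_{m,0}+x_1v_{m,1}$. Let $V_m$ be the image of $j_m$ and $\ell_m=\mathbf PV_m$. Then $V=V_0\oplus\dots\oplus V_{f-1}$ and $gj_m=j_{m+1}$.

An element of $H$ preserving $V_0$ acts by $j_m(x)\mapsto c\lambda^mj_m(\mathsf hx)$. Here $\mathsf h$ lies in the dihedral group $\mathsf D$ generated by $\operatorname{diag}(1,-1)$ and the exchange of coordinates, and every $\mathsf h$ occurs. The group $B$ contains a subgroup $\mu_f$ acting on $V_m$ with weight $m$.

The $\mathsf D$-invariant forms of bidegree $(2,2)$ are
$$\mathsf b(x,y)=c_1(x_0^2y_0^2+x_1^2y_1^2)+c_2(x_0^2y_1^2+x_1^2y_0^2)+c_3\,x_0x_1y_0y_1.$$
For $\mathsf b\ne0$, let $Q_m\subset\mathbf P(V_m\oplus V_{m+1})$ be the quartic $\{j_mx+j_{m+1}y:\mathsf b(x,y)=0\}$. Let $Y'$ be the scheme-theoretic union of the $Q_m$.

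Write $z,x,y$ for the coordinates on $V_{-1},V_0,V_1$, and put
$$DF=(\partial_{y_0}\partial_{z_1}-\partial_{y_1}\partial_{z_0})F\,\big|_{\ell_0}.$$
The operator $D$ and its translates define a linear surjection $\mathcal I_{Y'}\to\bigoplus\mathcal O_{\ell_m}(-2)$. Its kernel defines the *cycle of quartics with embedded lines* $Y(\mathsf b)$. Away from $Q_1\cup\dots\cup Q_{f-2}$, this scheme lies in $\mathbf P(V_{-1}\oplus V_0\oplus V_1)$ and has the equations
$$\mathsf S:=y\,{}^tz+z\,{}^ty=0,\qquad\mathsf b(x,y)=\mathsf b(x,z)=0.\tag{12}$$
Its Hilbert polynomial is $f\big((2n^2+2)-(n+1)+(n-1)\big)=dn^2$. So the $Y(\mathsf b)$ form a flat family over $\mathbf P^2$.

**Proposition 3.8.** *Let $q\to q^0\in\mathcal D$ with $q_1^0=0$ and $|q_2^0|\le|q_3^0|$. Then $A_q$ tends to some $Y(\mathsf b)$. Every $Y(\mathsf b)$ is a point of $X$.*

*Proof.* Let $\epsilon_0,\epsilon_1$ be the basis of $\mathbf C^2$, and put
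$$\psi_m(w)=\sum_nq_2^{\binom n2}q_3^{\binom{n-m}2}w^n\epsilon_{n\bmod2},\qquad\Theta^\pm=\sum_mq_1^{\binom m2}u^m\,j_m(\psi_{\pm m}).$$
Then $\Theta^+=\Theta_q$. Replacing $n$ by $-n$ gives $\Theta^-(u,w)=\Theta^+(u/q_3,q_2q_3/w)$, so both series parametrize $A_q$. If $q_3^2=1$, then $\Theta^-(u,w)=\Theta^+(q_3u,w)$.

It follows that $\Delta(w)=\det(\psi_1,\psi_{-1})/(1-q_3^2)$ is holomorphic in $q$. By the triple product formula, the coefficient of $w$ in $\det(\psi_1,\psi_{-1})$ is
$$\sum_n(-1)^nq_2^{n(n-1)}q_3^{(n-1)(n-2)}=-\prod_{k\ge0}(1-p^{2k+2})(1-p^{2k}q_2^2)(1-p^{2k}q_3^2),$$
where $p=q_2q_3$. As $|q_2^0|<1$, the function $\Delta$ is not identically zero at $q^0$.

*The embedded lines.* For a form $F$, the constant term in $u$ of $F(\Theta^\pm)$ is
$$F(j_0\psi_0)+q_1\,\big(\partial_{j_1\psi_{\pm1}}\partial_{j_{-1}\psi_{\mp1}}F\big)(j_0\psi_0)+O(q_1^2).$$
The difference of the two constant terms vanishes for $q_1=0$ and for $q_3^2=1$. Its quotient by $q_1(1-q_3^2)$ is holomorphic in $q$ and linear in $F$, and at $q^0$ it equals $\Delta(w)\,DF(j_0\psi_0(w))$. The quotient is zero when $F$ vanishes on $A_q$. Hence $DF=0$ for every form of large degree vanishing on the limit $Y$.

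*The quartics.* We now evaluate at $q^0$. The limit contains the surfaces $j_0\psi_0+u\,j_1\psi_{\pm1}$. There are three cases.

1. Suppose $q_2\ne0$ and $q_3^2\ne1$. Then $\psi_0$ and $\psi_1=q_3\psi_0(w/q_3)$ are maps of degree two from $E=\mathbf C^*/p^{2\mathbf Z}$ to $\mathbf P^1$. Their line bundles differ, since $q_3^2\notin p^{2\mathbf Z}$. So they embed $E$ as a curve of bidegree $(2,2)$. The group $\mathsf D$ acts on it by translations and therefore preserves the residue form. Hence its equation is an invariant form $\mathsf b$, and $Y\supset Q_0$.

2. Suppose $q_2=0$ and $q_3^2\ne1$. Then $\psi_0=(1,w)$, $\psi_1=(q_3,w)$ and $\psi_{-1}=(1,q_3w)$. So $Y$ contains the reduced quartic with $\mathsf b=(x_1y_0-q_3x_0y_1)(q_3x_1y_0-x_0y_1)$. For $q_3=0$ its four planes are obtained as in Proposition 3.5.

3. Suppose $q_3^2=1$. Then $Y$ contains the quadric $x_0y_1=q_3x_1y_0$. At its general point, $Y$ also contains the tangent vector given by the limit of $\big(\Theta^-(u,w)-\Theta^+(q_3u,w)\big)/(1-q_3^2)$. This vector is $u\,j_1(r)$ with $\det(\psi_1,r)=\Delta\ne0$, so it is transverse to the quadric in $\mathbf P(V_0\oplus V_1)$. Thus $Y\supset Q_0$ for $\mathsf b=(x_0y_1-q_3x_1y_0)^2$.

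In each case $Y\supset Y(\mathsf b)$ by $\Gamma$-invariance.

In case 1, the form $\mathsf b$ determines $E$ and the difference of the two line bundles, and these data have two moduli. So the forms obtained are Zariski dense in $\mathbf P^2$. By flatness, every $Y(\mathsf b)$ lies in $X$. $\square$

**Proposition 3.9.** *For $Y=Y(\mathsf b)$ we have $h^0(N_Y)^G\le3$.*

*Proof.* Let $\varphi:\mathcal I_Y\to\mathcal O_Y$ be $\Gamma$-invariant. The symmetric matrix $\Phi(x)=\varphi(\mathsf S)|_{\ell_0}$ has quadratic forms as entries. Write $\mathsf b(x,y)={}^ty\,\mathsf B(x)\,y$ with $\mathsf B$ symmetric. Apply $\varphi$ to the syzygy
$$\mathsf b(x,y)\,{}^tz={}^ty\,\big(\mathsf{BS}-\tfrac12\operatorname{tr}(\mathsf{BS})\big),$$
and reduce modulo $z$ and $(y_0,y_1)^2$. This shows that $\mathsf B\Phi$ is a scalar matrix. Hence $\Phi=r\cdot\operatorname{adj}\mathsf B$ for a rational function $r$ on $\ell_0$ of degree at most two. Since $r$ is invariant under the Klein four group $\mathsf D/\pm1$, it is constant. This gives one parameter.

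Next, $\mathsf b(x,y)$ vanishes on $Y$ near $Q_0$. So $\varphi(\mathsf b)|_{Q_0}$ is a quartic form modulo $\mathsf b$. As $f\ge3$, invariance under $\mu_f$ forces it to have bidegree $(2,2)$. It is also $\mathsf D$-invariant, so it gives two parameters. Suppose that all three parameters vanish.

Let $\lambda$ be a linear form on $V_k$ with $k\not\equiv0,1\bmod f$. Decompose the section $\varphi(\lambda)$ of $\mathcal O(1)$ on $Q_0\setminus(\ell_0\cup\ell_1)$ into terms of bidegree $(1-i,i)$ in $(x,y)$, with $i\in\mathbf Z$. We claim that only $i\ge0$ occurs.

If $k\not\equiv-1$, this holds because $\varphi(\lambda)$ is regular along $\ell_0$. If $k\equiv-1$, we use
$$y\,{}^t\varphi(z)+\varphi(z)\,{}^ty=\varphi(\mathsf S).$$
The right side is regular along $\ell_0$ and vanishes there, so it has only terms of positive degree in $y$. The claim follows.

The same argument at $\ell_1$ gives $i\le1$. But invariance under $\mu_f$ requires $i\equiv k\bmod f$, so $\varphi(\lambda)=0$. Thus $\varphi$ vanishes off the lines, and takes its values in $\bigoplus\mathcal O_{\ell_m}(-2)$.

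Near $\ell_0$ this sheaf is generated by $\det(y,z)$, which has $\mu_f$-weight zero. Among the equations (12) and the linear equations, only $\mathsf S$ has weight zero. Hence $\varphi$ is determined by $\varphi(\mathsf S)=\mathsf C\det(y,z)$, where $\mathsf C$ is a constant symmetric matrix. Invariance gives $\mathsf h\,\mathsf C\,{}^t\mathsf h=\det(\mathsf h)\,\mathsf C$ for all $\mathsf h\in\mathsf D$, and this forces $\mathsf C=0$. $\square$

### 3.5 End of the proof of the theorem

(a) By Lemma 2.3(iii), a point of $X$ is a limit of surfaces $A_q$ with $q\to q^0\in\mathcal D$. Let $I=\{i:q_i^0=0\}$. Up to a permutation of the indices, one of the following holds.

1. $I$ is empty. Corollary 3.3 applies.
2. $1\in I$, and $\bar a_1$ has order one or two. Proposition 3.6 or 3.8 applies.
3. $I=\{1\}$, and $\bar a_1$ has order at least three. Proposition 3.2 applies.
4. $2,3\in I$, and $\bar a_2=-\bar a_3$. Then $\bar a_1=0$, and Proposition 3.6 applies.
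5. $2,3\in I$, and $\bar a_2=\bar a_3$. Replace $(a_1,a_2,a_3)$ by $(a_3-a_2,\,a_2,\,-a_3)$, so that the new $\bar a_1$ is zero. Since $m^2=2n^2+2(n-m)^2-(2n-m)^2$, the new parameters are $q'=(q_1^{-1},q_1^2q_2,q_1^2q_3)$. Then $q_2'$, $q_3'$, $q_1'^2q_2'$ and $q_1'^2q_3'$ all tend to zero, and Proposition 3.6 applies.
6. $|I|\ge2$, and the classes $\pm\bar a_i$ for $i\in I$ are all distinct. Proposition 3.5 applies.

So every point of $X$ is in the table. Conversely, Propositions 3.2, 3.5, 3.6 and 3.8 show that every subscheme in the table is a point of $X$.

(b) By Lemma 2.1 and Propositions 3.4, 3.5, 3.7 and 3.9, the tangent space of $\mathrm{Hilb}^G$ has dimension at most three at every point of the threefold $X$. Hence $\mathrm{Hilb}^G$ is smooth along $X$ and coincides with $X$ in a neighbourhood of it.

(c) Let $d$ be odd. Then $\zeta_Y$ is the part of the fixed scheme $Y^\iota$ lying on $\mathbf P^-$. By the holomorphic Lefschetz formula, six of the sixteen fixed points of an abelian surface lie on $\mathbf P^-$.

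For an elliptic cycle, $\iota$ preserves $C$ and exactly one of its components, and $\iota\rho\iota=\rho^{-1}$. The same formula shows that one of the four fixed points of $C$ lies on $\mathbf P^-$. An invariant line on which $\iota$ acts nontrivially meets each eigenspace once.

- *Translation scroll.* At the point of $C\cap\mathbf P^-$ the two branches are exchanged, which gives length two. The four rulings with $\iota x=\rho x$ each give one reduced point.
- *Tangent scroll.* At the point of $C\cap\mathbf P^-$, the involution acts on $\mathbf C\{z,\lambda^2,\lambda^3\}$ by changing the signs of $z$ and $\lambda$, which gives length three. The other three invariant tangent lines each give one reduced point.
- *Doubled scroll.* Two rulings have $\iota x=\rho x$, and two join fixed points of $C$. One of the latter lies in $\mathbf P^+$. So $S\cap\mathbf P^-$ consists of three isolated fixed points. At these $\iota$ acts trivially on the fibre of $\omega_S$, so each has length two in $Y$.
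- *Quadrics and planes.* The involution acts by $-1$ on the cell decomposition of $\mathbf R^2/K$. It fixes one vertex, which lies in $\mathbf P^+$. The other invariant cells are two edges and a square, respectively three edges. Each edge gives a point of length two. The quadric has four isolated fixed points, two on each eigenspace.
- *Doubled planes.* The support of $\zeta_Y$ consists of $v_1-v_{-1}$ and $v_k-v_{-k}$, where $k=(d-1)/2$. The first point has length two, in the direction $v_2-v_{-2}$. At the second, the local equation is $(xy)^2=0$ with $x$ and $y$ exchanged, which gives length four. $\square$

## 4 Appendix: a remark and some questions

The involution cannot be omitted in part (b). In (7), put $t=0$ and multiply the second cubic term by $\lambda\ne0$. The same local computation gives a flat family of $\Gamma$-invariant surfaces through $Y_*$. The involution changes $\lambda$ into $\lambda^{-1}$, so the members with $\lambda\ne\pm1$ do not lie in $X$.

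We have not determined the other connected components of $\mathrm{Hilb}^G$. Which surfaces do they parametrize?

For type $(1,11)$, the smooth threefold $X$ is birational to the Klein cubic by [GP2]. How does this birational map factor into extremal contractions and flops?
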